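\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bobs}{b_{\rm obs}}

\begin{document}

\title{Lepton degeneracy and the cosmic QCD transition: a sharp baryon threshold and the minimal dilution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the baryon asymmetry $b$ at which the Universe crosses a first-order QCD surface when the lepton flavor asymmetries $\ell_\alpha$ are large. A recent numerical study found $b\gtrsim0.028$, apparently regardless of the $\ell_\alpha$, and hence a later dilution by $3\times10^8$, or $6.5$ $e$-folds. We show that neither number is a lower limit. With ideal leptons, we prove a necessary condition valid for all three flavor asymmetries and a matching sufficient condition. They give the asymptotically sharp threshold $b_c=\hat n_*/(4\pi^4\Lambda^2)$, where $\Lambda^{2/3}=\frac12\sum_\alpha|\ell_\alpha|^{2/3}$ and $\hat n_*$ is the least $n_B/T^3$ on the accessible part of the surface. For $\hat n_*\simeq0.4$, flavor asymmetries of order one allow $b\simeq10^{-3}$. A dilution by $2\times10^4$ suffices even if no flavor may exceed $10^{-3}$ afterwards. The Pauli principle sets a floor of $7\times10^2$ ($2.2$ $e$-folds) on the dilution. Erasure of the flavor asymmetries, if completed before neutrino decoupling, reaches this floor to within $3\%$ with no inflationary stage. The strength of these transitions is bounded by a multiple of $b^2$.
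\end{abstract}

\maketitle

\section{Introduction}

The QCD transition is a crossover at zero chemical potential~\cite{Aoki}, and the observed baryon asymmetry $\bobs=8.65\times10^{-11}$~\cite{Planck} keeps the standard Universe very close to that limit. Dense QCD matter may nevertheless have a first-order phase transition (FOPT). This raises two questions: which primordial asymmetries would have carried the Universe through it, and how much entropy must have been produced afterwards?

Schwarz and Stuke showed that lepton asymmetries shift the cosmic trajectory through charge neutrality~\cite{Schwarz}. The effect was later computed with lattice input~\cite{Wygas,Middeldorf}, and a functional QCD calculation with a critical point at low density found a lepton-induced FOPT~\cite{Gao}. Di Clemente \emph{et al.} observed that $\mu_B$ saturates or turns back as compensated flavor asymmetries grow~\cite{DiClemente}. A first-order entry into the pion condensate has also been proposed~\cite{FerreiraPi}. That is a different transition from the baryonic one considered here.

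The closest work is by Formaggio \emph{et al.}~\cite{Formaggio}. They used the constant entropy contour (CEC) equation of state (EoS)~\cite{Shah,Shah4D,Gyure}, which has a first-order surface in $(T,\mu_B,\mu_Q)$. At $b=\bobs$ none of their trajectories reaches the surface. At larger $b$ they found a threshold $b\simeq0.028$ and concluded that the lepton asymmetries hardly affect it. The corresponding dilution is $\mathcal D\simeq3.2\times10^8$, or $N=\frac13\ln\mathcal D\simeq6.5$ $e$-folds of little inflation~\cite{Boeckel}, which QCD itself does not appear able to provide~\cite{Formaggio,Jung}.

Two limitations remain. First, the calculation covers a few lines in a four-dimensional space of asymmetries. Second, large $b$ was combined only with $|\ell_\alpha|\lesssim b$. The survey of Ref.~\cite{Ferreira} covers a plane of flavor asymmetries of order one, but keeps $b=\bobs$.

Here we treat the whole space. The key point is that the QCD phase is set by $n_B/T^3$, whereas $b=n_B/s$ refers to the total entropy. Degenerate leptons of opposite flavor number store a large entropy without carrying net charge, so they lower $b$ at fixed $n_B/T^3$. We turn this observation into a sharp threshold and then find the least possible dilution. The entropy of degenerate neutrinos~\cite{Ichikawa} and the heating caused by flavor equilibration~\cite{Pastor,Froustey} are known effects. To our knowledge, the bounds derived from them below are new. All derivations are analytic.

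Section~\ref{cosmo} sets up the trajectories. Section~\ref{eos} states the assumptions on the QCD sector and derives bounds for the lepton gas. Section~\ref{results} obtains the threshold, the dilution and the strength of the transition, and Sec.~\ref{concl} concludes.

\section{Cosmology}\label{cosmo}

\subsection{Cosmic trajectory equations}

We use the model of Ref.~\cite{Formaggio}: QCD matter in equilibrium with ideal gases of photons and leptons, at $80\le T\le250$~MeV. Conservation of baryon number, electric charge and lepton flavor gives
\begin{equation}
n_B=bs,\quad n_Q=\sum_\alpha n_\alpha,\quad n_\alpha+n_{\nu_\alpha}=\ell_\alpha s .
\label{traj}
\end{equation}
Here $\alpha=e,\mu,\tau$, all densities are net densities, $n_Q$ is the charge of the QCD sector, and $s$ is the total entropy density. Beta equilibrium sets $\mu_S=0$ and $\mu_\alpha=\mu_{\nu_\alpha}-\mu_Q$. On the first-order surface, the QCD densities may be any volume average of the two phases.

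\subsection{Cosmological set-up}

As in Ref.~\cite{Formaggio}, the \emph{standard} scenario has $b=\bobs$, $|\ell_e|\le10^{-3}$ and $|\ell|\le10^{-2}$, where $\ell=\sum_\alpha\ell_\alpha$. In the \emph{non-standard} scenario the asymmetries are free at the QCD epoch, and these constraints apply after a dilution by $\mathcal D=b/\bobs$.

The natural measure of flavor asymmetry turns out to be
\begin{equation}
\Lambda=\Big(\frac12\sum_\alpha|\ell_\alpha|^{2/3}\Big)^{3/2},\qquad K=4\pi^4\Lambda^2 .
\end{equation}
On the electro-phobic line $\ell_e=0$, $\ell_\mu=-\ell_\tau$, one has $\Lambda=|\ell_\tau|$.

\section{Equation of State}\label{eos}

We write $q=\mu_Q/T$ and $S=s/T^3$. A hat denotes a density divided by $T^3$.

\subsection{QCD sector}

We make two assumptions.

(E1) The QCD pressure is convex in $(T,\mu_B,\mu_Q)$, and the entropy and energy densities are non-negative.

(E2) The first-order surface at $\mu_B>0$ is labeled by $q_1\le q\le q_2$ and $80~{\rm MeV}\le T\le T_c(q)$. The function $T_c$ is continuous and exceeds $80$~MeV for $q_1<q<q_2$. The densities of both phases are continuous on the surface. The baryon densities of the hadronic and plasma phases obey $0<\hat n_h\le\hat n_p$, with $\hat n_h<\hat n_p$ for $T<T_c$.

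The first assumption is thermodynamic stability. The second describes a surface of the kind found in Refs.~\cite{Gyure,Formaggio}. We define
\begin{equation}
\hat n_*(q)=\min_T\hat n_h(T,q),\qquad \hat n_{\min}=\min_q\hat n_*(q).
\end{equation}

Under (E1), every solution of Eq.~\eqref{traj} is actually visited by an adiabatically expanding Universe with the same asymmetries. Indeed, $s\propto a^{-3}$ passes through the value it has in that solution, and all conserved densities then coincide. The photon and lepton pressure is strictly convex in $(T,\mu_Q,\mu_{\nu_\alpha})$, so equal densities imply equal values of these variables.

The derivations need no further QCD input, but numerical examples need a value of $\hat n_B$. The threshold trajectory of Ref.~\cite{Formaggio} meets the surface at $T\simeq114$~MeV, near the critical point. There the QCD entropy density equals its $\mu=0$ value at $141$~MeV~\cite{Shah}. The lattice value $s/T^3\simeq3.5$--$4$ at that temperature~\cite{Borsanyi} gives $\hat s_{\rm QCD}\simeq7$, and photons and leptons add about $6$. Thus
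\begin{equation}
\hat n_B\simeq0.028\times13\simeq0.4 ,
\label{ref}
\end{equation}
which we use as a reference value.

The minimum $\hat n_{\min}$ may be smaller, so we also give a conservative estimate of it. At $\mu_S=0$, Eq.~(21) of Ref.~\cite{Gyure} reads
\begin{equation}
n_B=n_B^{\rm HRG}+\Big[T_0^2\big(\chi_2^B\mu_B+\chi_{11}^{BQ}\mu_Q\big)\Big]_{T_{0,\rm low}}^{T_0},
\end{equation}
where $n_B^{\rm HRG}$ is the hadron gas density at $80$~MeV and $T_0$ labels the entropy contour. The CEC critical point disappears for $|\mu_Q|/\mu_B\gtrsim0.8$~\cite{Shah4D}. For $|\mu_Q|\le\mu_B$, the bracket is non-negative as long as $T_0^2\chi_2^B$ grows faster than $T_0^2\chi_{11}^{BQ}$ varies. Ideal neutrons alone contribute $7\times10^3~{\rm MeV}^3$ to $n_B^{\rm HRG}$ at $\mu_B=450$~MeV. A surface at $\mu_B\ge450$~MeV and $T\le130$~MeV therefore has $\hat n_{\min}\gtrsim3\times10^{-3}$. This estimate and Eq.~\eqref{ref} enter only the numerical examples.

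\subsection{Lepton sector}

Let $x_\alpha=\mu_{\nu_\alpha}/T$ and $z_\alpha=\mu_\alpha/T=x_\alpha-q$, and define
\begin{equation}
y_\alpha=x_\alpha-\tfrac23q,\quad M_\alpha=\frac{m_\alpha}{T},\quad M^2=\sum_\alpha M_\alpha^2 .
\end{equation}
The density of states of a charged lepton is $E\sqrt{E^2-m^2}/\pi^2$ for $E>m$ and zero otherwise. At every $E\ge0$ it lies below the massless value $E^2/\pi^2$, by at most $m^2/\pi^2$. The net Fermi occupation has the sign of $\mu$ and integrates over $E\ge0$ to $\mu$. The entropy per mode, summed over particles and antiparticles, is positive and integrates to $\pi^2T/3$. Hence, exactly,
\begin{align}
\hat n_\alpha&=\frac{z_\alpha}{3}+\frac{z_\alpha^3}{3\pi^2}-\theta_\alpha\frac{M_\alpha^2z_\alpha}{\pi^2},\label{nl}\\
\hat s_\alpha&=\frac{7\pi^2}{45}+\frac{z_\alpha^2}{3}-\theta'_\alpha\frac{M_\alpha^2}{3},\label{sl}
\end{align}
with state-dependent $\theta_\alpha,\theta'_\alpha\in[0,1]$. A neutrino contributes half of the massless expressions, with $z_\alpha$ replaced by $x_\alpha$. The flavor density $L_\alpha=\hat n_\alpha+\hat n_{\nu_\alpha}$ and the total entropy are then
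\begin{align}
2\pi^2L_\alpha={}&y_\alpha^3+\pi^2y_\alpha+\tfrac23y_\alpha q^2+\tfrac{2}{27}q^3\nonumber\\
&-2\theta_\alpha M_\alpha^2z_\alpha,\label{L}\\
S={}&\hat s_{\rm QCD}+\frac{71\pi^2}{90}+\frac{q^2}{3}+Y-\frac13\sum_\alpha\theta'_\alpha M_\alpha^2,\label{S}
\end{align}
where $Y=\frac12\sum_\alpha y_\alpha^2$. At fixed $T$ and $q$, $L_\alpha$ is a continuous, increasing function of $y_\alpha$ that takes every real value.

\subsubsection{Entropy at given flavor densities}

We first show that
\begin{equation}
-\pi^2-\tfrac{11}{9}q^2\le y_\alpha^2-(2\pi^2|L_\alpha|)^{2/3}\le4M_\alpha^2+\tfrac19q^2 .
\label{ybound}
\end{equation}
Drop the index on $x,y,z,L$. By the symmetry $(y,q)\to(-y,-q)$ we may take $y\ge0$.

The upper bound is immediate if $y<|q|/3$ or $y<2M_\alpha$. Otherwise $0\le z\le2y$ and $\frac23yq^2+\frac2{27}q^3\ge0$. Equation~\eqref{L} then gives
\[
2\pi^2L\ge y(y^2-4M_\alpha^2)\ge(y^2-4M_\alpha^2)^{3/2}.
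\]

For the lower bound, let $w=\max(y,2|q|/3)$. By monotonicity, $|L(y)|\le\max_\pm|L(\pm w)|$. At $\pm w$ the variables $x$ and $z$ have the same sign, so the mass can only reduce $|L|$. Using $|q|\le3w/2$,
\[
2\pi^2|L|\le w\big(w^2+\pi^2+\tfrac79q^2\big)\le\big(w^2+\pi^2+\tfrac79q^2\big)^{3/2}.
\]
Since $w^2\le y^2+\frac49q^2$, Eq.~\eqref{ybound} follows.

Now define
\begin{align}
W&=\frac12\sum_\alpha(2\pi^2|L_\alpha|)^{2/3},\\
A&=\hat s_{\rm QCD}+15+2q^2+2M^2 .
\end{align}
Summing Eq.~\eqref{ybound} gives
\[
-\tfrac32\pi^2-\tfrac{11}{6}q^2\le Y-W\le2M^2+\tfrac16q^2 .
\]
Together with Eq.~\eqref{S}, this yields
\begin{equation}
|Y-W|\le A,\qquad |S-W|\le A .
\label{ent}
\end{equation}
The quantity $A$ does not depend on the neutrino chemical potentials. It is dominated by the tau mass and is about $500$ at $T=114$~MeV.

\subsubsection{Charge at given flavor densities}

Let $\mathcal Q=\hat n_Q-\sum_\alpha\hat n_\alpha$ be the total charge. We write $L_\alpha=\frac32\hat n_\alpha+(\hat n_{\nu_\alpha}-\frac12\hat n_\alpha)$ and use $x^3-z^3=q(3y^2+qy+q^2/3)$. Summing over flavors gives the identity
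\begin{equation}
\frac{3\pi^2}{2}\mathcal Q=qW-\pi^2\sum_\alpha L_\alpha+R,
\label{charge}
\end{equation}
where
\begin{align*}
R={}&\frac{3\pi^2}{2}\hat n_Q+\sum_\alpha\Big(\frac{q^2}{6}+\frac{\theta_\alpha M_\alpha^2}{2}\Big)y_\alpha\\
&+q\Big[Y-W+\frac{\pi^2}{2}+\frac{q^2}{6}-\frac16\sum_\alpha\theta_\alpha M_\alpha^2\Big].
\end{align*}
By Eq.~\eqref{ent}, the square bracket is at most $4A/3$ in magnitude and $y_\alpha^2\le2(W+A)$. Therefore
\begin{equation}
|R|\le15|\hat n_Q|+\tfrac43|q|A+(M^2+q^2)\sqrt{\frac{W+A}{2}} .
\label{R}
\end{equation}
Equations~\eqref{ent}--\eqref{R} hold for all chemical potentials, whether or not Eq.~\eqref{traj} is satisfied.

\section{Cosmological QCD phase transition}\label{results}

Our main result is the following. Let $b_c$ be the infimum of the positive $b$ for which the trajectory meets the first-order surface. For any flavor composition, as $\Lambda\to\infty$ at fixed total asymmetry with $q_1<\pi^2\ell<q_2$,
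\begin{equation}
\boxed{\;b_c=\frac{\hat n_*(\pi^2\ell)}{4\pi^4\Lambda^2}\,\big[1+o(1)\big].\;}
\label{main}
\end{equation}
We derive it from a necessary and a sufficient condition, both explicit at finite $\Lambda$.

\subsection{Standard scenario: a necessary condition for all flavors}

On a trajectory $L_\alpha=\ell_\alpha S$, so that
\begin{equation}
W=K^{1/3}S^{2/3}\le\tfrac13K+\tfrac23S
\label{W}
\end{equation}
by the inequality of arithmetic and geometric means. Equation~\eqref{ent} then gives $S\le K+3A$. Since $b=\hat n_B/S$, any trajectory that meets the surface obeys
\begin{equation}
b\ \ge\ \frac{\hat n_{\min}}{4\pi^4\Lambda^2+3A_{\max}},
\label{nec}
\end{equation}
where $A_{\max}$ is the largest value of $A$ on the surface. No restriction has been placed on the sizes or signs of the $\ell_\alpha$.

For $|q|\le10$ and $\hat s_{\rm QCD}\le50$ one has $3A_{\max}<4\times10^3$. Even with the conservative value $\hat n_{\min}=3\times10^{-3}$, Eq.~\eqref{nec} excludes a FOPT at $b=\bobs$ for every flavor composition with $\Lambda<290$. This extends the negative result of Ref.~\cite{Formaggio}, obtained on two lines with $\Lambda\le0.91$, to a far larger three-dimensional region.

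\subsection{Non-standard scenario: how lepton entropy lowers the threshold}

\subsubsection{An exact deformation}

Take the state in which the $b=0.028$ trajectory of Ref.~\cite{Formaggio} meets the surface. Hold $T$, the QCD sector and the tau flavor fixed. Raise $z_e$, and lower $z_\mu$ so that $\hat n_e+\hat n_\mu$ stays constant. The plasma remains neutral and in beta equilibrium, while $S$ varies continuously and grows without bound. Each new state solves Eq.~\eqref{traj} with $b=\hat n_B/S$ and $\ell_\alpha=L_\alpha/S$. Hence \emph{every} $b$ in $(0,0.028]$ reaches the same point of the surface for suitable flavor asymmetries.

As an example, take $T=114$~MeV, $|q|\le1$ and $|\hat n_e+\hat n_\mu|\le1$, and choose $z_e=20$. Equation~\eqref{nl} with $M_\mu^2=0.86$ gives $\hat n_e=276.9$ and $19.9<-z_\mu<20.1$. Adding the entropies of these two flavors gives $S>400$, while $|L_e|,|L_\mu|<441$. Thus
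\begin{equation}
b<\hat n_B/400\simeq10^{-3},\qquad |\ell_e|,|\ell_\mu|\lesssim1.1 .
\label{example}
\end{equation}
Flavor asymmetries about as large as those already studied at $b=\bobs$ lower the threshold by a factor of almost $30$.

\subsubsection{The limiting trajectory}

Dividing Eq.~\eqref{ent} by $S$ and using Eq.~\eqref{W} gives
\begin{equation}
\Big|1-\big(Kb/\hat n_B\big)^{1/3}\Big|\le A/S .
\label{lim1}
\end{equation}
Neutrality turns Eq.~\eqref{charge} into $qW-\pi^2\ell S=-R$. If $S\to\infty$ with the QCD state in a bounded set, then $W/S\to1$ and $R/S\to0$. The trajectory therefore approaches
\begin{equation}
\frac{n_B}{T^3}=4\pi^4\Lambda^2\,b,\qquad \frac{\mu_Q}{T}=\pi^2\ell ,
\label{limit}
\end{equation}
for any QCD EoS.

For two flavors with asymmetries $\pm\Lambda$, the lepton chemical potentials are $\pm\mu_L$ with $\mu_L\simeq2\pi^2\Lambda T$. The saturation of $\mu_B$ seen in Ref.~\cite{DiClemente} belongs to the regime $Kb\ll1$. Equation~\eqref{limit} shows that it ends when $Kb$ approaches unity.

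\subsubsection{A sufficient condition}

We now show that prescribed asymmetries lead into the mixed phase. Fix $T$, put $q_0=\pi^2\ell$, and suppose the surface contains the segment $|q-q_0|\le\delta$. Let $\bar A$ and $\bar n_Q$ be the largest values of $A$ and $|\hat n_Q|$ in either phase on this segment, and let $\bar q=|q_0|+\delta$. Assume that
\begin{gather}
K\ge16\bar A,\qquad \delta\ge\frac{M^2+\bar q^2}{\sqrt K}+\frac{19\bar n_Q+7\bar q\bar A}{K},\label{c1}\\
\hat n_h<b(K-4\bar A),\qquad b(K+4\bar A)<\hat n_p ,\label{c2}
\end{gather}
with Eq.~\eqref{c2} holding along the segment. Then the trajectory contains a mixed-phase state at temperature $T$.

To prove this, consider trial pairs $(q,\sigma)$ in the rectangle $|q-q_0|\le\delta$, $|\sigma-K|\le4\bar A$. By Eq.~\eqref{c2}, there is a unique mixture of the two phases with $\hat n_B=b\sigma$. Fix the $y_\alpha$ by $L_\alpha=\ell_\alpha\sigma$. The resulting state depends continuously on $(q,\sigma)$, and it solves Eq.~\eqref{traj} if $S=\sigma$ and $\mathcal Q=0$. In this state $W=K^{1/3}\sigma^{2/3}$, which lies between $K$ and $\sigma$. Hence
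\[
W>0.82K,\quad W+\bar A\le\tfrac{21}{16}K,\quad |W-\sigma|\le4\bar A .
\]

On the side $\sigma=K+4\bar A$, the inequality of means gives $W-\sigma\le-4\bar A/3$. By Eq.~\eqref{ent}, $S<\sigma$ there. On the opposite side, write $\sigma=K(1-\epsilon)$ with $\epsilon=4\bar A/K\le1/4$. Then
\[
W-\sigma=W\big[1-(1-\epsilon)^{1/3}\big]\ge0.82K\epsilon/3>\bar A ,
\]
so $S>\sigma$.

On the sides $q=q_0\pm\delta$, Eq.~\eqref{charge} reads
\[
\tfrac32\pi^2\mathcal Q=\pm\delta W+q_0(W-\sigma)+R .
\]
By Eq.~\eqref{R}, the last two terms together are bounded in magnitude by
\[
15\bar n_Q+\tfrac{16}{3}\bar q\bar A+0.811\,(M^2+\bar q^2)\sqrt K .
\]
Equation~\eqref{c1} makes this smaller than $0.82\,\delta K$, so $\mathcal Q$ has the sign of $q-q_0$ on these sides.

The Poincar\'e--Miranda theorem~\cite{Kulpa} states that two continuous functions on a rectangle have a common zero if each has opposite signs on its own pair of opposite sides. Applied to $S-\sigma$ and $\mathcal Q$, it gives the required state.

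The conditions are mild. For $T=100$~MeV, $\Lambda=23$, $\ell=0$, $\hat s_{\rm QCD}\le25$ and $\bar n_Q\le1$, they ask that $Kb$ lie inside the density gap with a $1.4\%$ margin for $|\mu_Q|\le75$~MeV.

\subsubsection{Sharpness}

We can now prove Eq.~\eqref{main}. Given $\eta>0$, continuity provides a $T<T_c(q_0)$ and a number $\hat n<\hat n_*(q_0)+\eta$ strictly inside the density gap at $(T,q_0)$. The gap contains a fixed neighborhood of $\hat n$ on a short enough segment around $q_0$. With $b=\hat n/K$, Eqs.~\eqref{c1} and \eqref{c2} hold for all large $K$. Hence $\limsup Kb_c\le\hat n_*(q_0)$.

Conversely, take trajectories that meet the surface with $K\to\infty$ and $Kb$ bounded. At the meeting points $S\ge\hat n_{\min}/b\to\infty$, so Eq.~\eqref{limit} applies: $q\to q_0$ and $Kb/\hat n_B\to1$. The surface is compact and $\hat n_B\ge\hat n_h$ on it. Hence $\liminf Kb\ge\hat n_*(q_0)$, which completes the proof.

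Formally, then, the electro-phobic line reaches the surface even at $b=\bobs$, with $\Lambda\simeq3.4\times10^3$ for the reference density. This requires $\mu_L\simeq8$~TeV, where we do not trust the ideal-gas model. The next subsection shows that such a Universe would also not keep its value of $b$.

\subsection{Minimal dilution}

\subsubsection{External entropy injection}

Suppose, as in Ref.~\cite{Formaggio}, that later entropy production divides all asymmetries by $\mathcal D$. Require $\Lambda/\mathcal D\le\lambda$ afterwards. Equation~\eqref{nec} becomes
\[
\mathcal D\,\bobs\,(4\pi^4\lambda^2\mathcal D^2+3A_{\max})\ge\hat n_{\min}.
\]
When $K\gg A_{\max}$, this gives
\begin{equation}
\mathcal D_{\min}\simeq\Big(\frac{\hat n_{\min}}{4\pi^4\lambda^2\bobs}\Big)^{1/3}.
\label{Dext}
\end{equation}
By Eq.~\eqref{main}, this value is approached when $\pi^2\ell$ is close to the $q$ that minimizes $\hat n_*$.

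Take two opposite flavors and $\lambda=10^{-3}$, so that each flavor separately ends up at the level of the bound on $\ell_e$. For the reference density, $\Lambda\simeq23$ and $\mathcal D\simeq2.3\times10^4$. This is four orders of magnitude below the earlier requirement, and it needs no help from neutrino oscillations.

\subsubsection{Entropy from flavor erasure}

The Fermi seas also store energy, which must eventually be thermalized. This gives a floor on $\mathcal D$ that does not involve $\lambda$. We assume that baryon number is conserved and that:
\begin{enumerate}
\item[(i)] lepton flavor is conserved until a time $t_1$ at which it is carried by neutrinos alone;
\item[(ii)] $P\le\varepsilon/3$ from $t_1$ to a later time $t_2$;
\item[(iii)] at $t_2$ the Universe is a thermal plasma of photons, $e^\pm$ and neutrinos, with $g=43/4$ and negligible chemical potentials.
\end{enumerate}

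Let $s_0$ be the comoving entropy at the QCD epoch. The comoving flavor numbers at $t_1$ are $\ell_\alpha s_0$. By the Pauli principle, the energy is at least that of filled Fermi spheres:
\begin{equation}
\varepsilon a^4\ge\frac1{8\pi^2}\sum_\alpha\big(6\pi^2|\ell_\alpha|s_0\big)^{4/3}.
\label{pauli}
\end{equation}
Since $d(\varepsilon a^4)/dt=Ha^4(\varepsilon-3P)\ge0$, the inequality still holds at $t_2$. At that time $s=\frac43(\pi^2g/30)^{1/4}\varepsilon^{3/4}$, and $\mathcal D=sa^3/s_0$ obeys
\begin{equation}
\mathcal D\ge\kappa\Big(\sum_\alpha|\ell_\alpha|^{4/3}\Big)^{3/4},\quad
\kappa=\Big(\frac{43\pi^4}{15}\Big)^{1/4}=4.09 .
\label{Dself}
\end{equation}

The Cauchy--Schwarz inequality gives $\sum_\alpha|\ell_\alpha|^{4/3}\ge\frac43\Lambda^{4/3}$. Hence $\mathcal D\ge5.07\Lambda$ and $K\le15.15\,\mathcal D^2$. Inserting this and $b=\mathcal D\bobs$ into Eq.~\eqref{nec} gives
\[
\mathcal D\,(15.15\,\mathcal D^2+3A_{\max})\ge\hat n_{\min}/\bobs .
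\]
Up to the small $A_{\max}$ term,
\begin{equation}
\boxed{\;\mathcal D\ge6.7\times10^2\,\Big(\frac{\hat n_{\min}}{0.4}\Big)^{1/3}.\;}
\label{floor}
\end{equation}
In particular, under (i)--(iii), no lepton asymmetry of any size produces a FOPT without dilution.

The floor can almost be reached. Let the expansion be adiabatic until $t_1$, with no additional components. Then $T/\mu_L=O(1/\Lambda)$ at $t_1$, and Eq.~\eqref{pauli} is an equality up to a relative $O(\Lambda^{-2})$, neglecting the electron mass and the baryons. Let the flavor asymmetries then be erased while the plasma is relativistic and the neutrinos are coupled. Now $\varepsilon a^4$ is constant, so Eq.~\eqref{Dself} is an equality to the same accuracy, whatever the kinetics of the erasure.

For two opposite flavors this gives $\mathcal D=6.87\Lambda$. With Eq.~\eqref{limit}, the final baryon asymmetry is
\begin{equation}
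b_f=\frac{\hat n_B}{4\pi^4\times6.87\,\Lambda^3}.
\end{equation}
For $\hat n_B=0.4$ it equals $\bobs$ at $\Lambda\simeq120$, where $\mathcal D\simeq8.2\times10^2$. The flavor ratio $1:1:-2$ gives $\mathcal D=5.27\Lambda$, and $b_f=\bobs$ at $\mathcal D\simeq6.9\times10^2$. At equal density this is within $3\%$ of Eq.~\eqref{floor}.

In these histories, the asymmetry that makes the transition first order also supplies all of the required entropy. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\caption{Asymmetries that reach the first-order surface, for $\hat n_B=0.4$, $T=114$~MeV and two opposite flavors. Here $N=\frac13\ln\mathcal D$ is only a measure of the dilution. The last row assumes complete flavor erasure. In the last two rows, $\Lambda$, $b$, $\mu_L$ and $\mathcal D$ scale as $\hat n_B^{1/3}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & $\Lambda$ & $b$ & $\mu_L$ [GeV] & $\mathcal D$ & $N$\\
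\hline
Ref.~\cite{Formaggio} & $\ll1$ & $0.028$ & -- & $3\times10^8$ & $6.5$\\
Eq.~\eqref{example} & $1$ & $10^{-3}$ & $2.3$ & $1\times10^7$ & $5.4$\\
Eq.~\eqref{Dext} & $23$ & $2\times10^{-6}$ & $51$ & $2\times10^4$ & $3.3$\\
Eq.~\eqref{Dself} & $120$ & $7\times10^{-8}$ & $270$ & $8\times10^2$ & $2.2$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Gravitational wave imprints}

Lowering $b$ weakens the transition. The neutrinos alone contribute
\[
\frac{\varepsilon}{T^4}\ge\sum_\alpha\frac{x_\alpha^4}{8\pi^2}\ge\frac{|x|^4}{24\pi^2},
\]
where $|x|$ is the Euclidean norm over flavors. Equation~\eqref{S} gives $|y|^2\ge2(S-A)$, and $|x-y|^2=4q^2/3\le2A/3$. For $S\ge16A$ it follows that $|x|\ge1.165\sqrt S$, and so $\varepsilon\ge S^2T^4/130$.

Let $\Delta\varepsilon$ be the latent heat. For any lepton asymmetries and $b\le\hat n_B/(16A)$,
\begin{equation}
\frac{\Delta\varepsilon}{\varepsilon}\le130\,\frac{\Delta\varepsilon}{T^4}\Big(\frac{b}{\hat n_B}\Big)^2 .
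\end{equation}
With $\Delta\varepsilon\sim10\,T^4$, the right side is about $3\times10^{-8}$ at $b=2\times10^{-6}$. Such transitions release far too little energy to explain the pulsar timing signal, and their vacuum energy cannot drive inflation.

\subsection{Range of validity}

The inequalities above are exact within the stated model. Three physical issues lie outside it.

First, we have not computed corrections from lepton interactions. For two opposite flavors the leading electric and weak mean fields cancel, so we expect perturbative corrections. They deserve a dedicated study for the last row of Table~\ref{tab}, where $\mu_L>m_W$. Beta equilibrium should survive the faster expansion: dimensional estimates give a rate $G_F^2\mu_L^2T^3$ per hadron and $H\sim\mu_L^2/M_{\rm Pl}$, whose ratio does not depend on $\mu_L$.

Second, the asymmetries are initial conditions, as is $b=0.028$ in Ref.~\cite{Formaggio}. Affleck--Dine models give compensated flavor asymmetries up to about $0.1$~\cite{Akita,Ferreira}. We do not propose a mechanism for $\Lambda\gg1$.

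Third, we have not shown that Standard Model oscillations complete the erasure at $\Lambda\sim100$. Transport calculations find efficient erasure for suitable flavor ratios~\cite{Domcke}, and recently for a broad range of them, including one case with $|\ell_\tau|\simeq0.14$~\cite{Ovchynnikov}. Those calculations do not reach the degenerate regime. Only the attainability of Eq.~\eqref{floor} depends on this question.

\section{Conclusions}\label{concl}

We have bounded the cosmic trajectories for arbitrary lepton flavor asymmetries and solved them in the degenerate limit, where $n_B/T^3=4\pi^4\Lambda^2b$ and $\mu_Q/T=\pi^2\ell$. The baryon asymmetry needed for a first-order QCD transition is not a fixed number. It falls as $\Lambda^{-2}$, with the sharp coefficient given in Eq.~\eqref{main}. The value $0.028$ of Ref.~\cite{Formaggio} applies to non-degenerate leptons.

For the reference density, the required dilution drops from $3\times10^8$ to $2\times10^4$ while all late-time flavor asymmetries stay at the level of $10^{-3}$. It cannot be less than about $7\times10^2$ if the Fermi energy ends up in the standard plasma. Flavor erasure before neutrino decoupling would provide that amount by itself, so little inflation is not a necessary ingredient. Whether oscillations achieve this erasure is the main question left open.

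\end{document}
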